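\documentclass[preprint,nofootinbib,tightenlines,fleqn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\sla}[1]{\rlap{/}{#1}}
\newcommand{\av}[1]{\langle #1\rangle_0}
\begin{document}
%-------------------------------------------------
\title{Gauge-invariant two- and three-particle twist-3 pion and kaon
distribution amplitudes from the instanton vacuum: closed forms and sharp
bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
%-------------------------------------------------
\begin{abstract}
We calculate all three twist-3 distribution amplitudes of the pion and kaon,
$\phi^p$, $\phi^\sigma$ and the quark-antiquark-gluon amplitude $\Phi_3$, in
the instanton vacuum at leading order in $1/N_c$ and in the packing fraction.
The Wilson line is kept, and it contributes at this order. The results are
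given in closed form for an arbitrary spherically symmetric instanton profile.
For the self-dual profile, $\phi^p=1$, $\phi^\sigma=6u(1-u)$ and the
three-particle coupling $\eta_3$ vanishes. A monotonically screened profile
gives $\eta_3<0$. Every profile obeys the sharp bound $\eta_3<1/54$,
equivalently $a^p_2<5/9$ or $\langle\xi^2\rangle^p<11/27$. For profiles lying
between the two vacua we find the exact region of attainable pairs
$(a^p_2,a^\sigma_2)$ and, under a regularity condition, the end-point bound
$\phi^p(0)\geq2/3$. We also bound the Yang--Mills action in terms of $a^p_2$.
The value $a_2^p\simeq0.44$, found in the nonlocal chiral quark model and in
QCD sum rules, would require at least about twice the instanton action.
\end{abstract}
\maketitle
%-------------------------------------------------
\section{Introduction}
%-------------------------------------------------
The twist-3 light-cone distribution amplitudes (DAs) of pseudoscalar mesons
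govern the chirally enhanced power corrections to exclusive processes. There
are two quark-antiquark DAs and one quark-antiquark-gluon DA, tied together by
the QCD equations of motion~\cite{BF,Ball,BBL}. They have been estimated with
QCD sum rules (QCDSR)~\cite{BF,Ball,BBL,Huang}, and the two-particle ones also
with Dyson--Schwinger equations~\cite{Shi} and light-front quark
models~\cite{ChoiJi}. These estimates differ both in the low moments and in
the behavior at the end points.

Nam and Kim~\cite{NK} calculated the two-particle DAs of the pion and kaon in
the nonlocal chiral quark model ($\chi$QM) derived from the instanton
vacuum~\cite{DP86}. They omitted the Wilson line and parameterized the quark
form factor by a pole of order $n$. For $n=1,2,3$ they found
$a^p_{2,\pi}=0.44,\,-0.18,\,-0.43$, and $\phi^p$ vanished at the end points
except for $n=1$. Kock and Zahed~\cite{KZ} later used the planar expansion of
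Refs.~\cite{Pobylitsa,KLZ}. Their quark loop, again without the Wilson line
and with a modified argument in the running mass, gave nearly asymptotic DAs.
Related work can be found in Refs.~\cite{KSS,SZ}, and direct-instanton terms
in the twist-3 sum rules were studied in Ref.~\cite{SRinst}.

In this work we keep the Wilson line, use no fitted form factor, and calculate
the three-particle DA together with the other two. We also leave the instanton
profile arbitrary, since the surrounding vacuum is expected to screen its
tail~\cite{DP84,DEMM}. This allows us to determine which values of the twist-3
parameters a dilute instanton ensemble can produce at all. To our knowledge,
neither the closed forms nor the bounds below have been given before.

Several ingredients are known. A straight Wilson line in a spherically
symmetric field is effectively Abelian. This was used for nonlocal condensates
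in Refs.~\cite{DEM,DEMM,DT}, where the line was found to be important, and
for light-like lines in Ref.~\cite{AK}. Twist-3 quark-gluon matrix elements of
the nucleon were found to be suppressed for self-dual instantons in
Refs.~\cite{BPW,DrP}, and our result $\eta_3=0$ for that profile is the
mesonic counterpart. Kim and Weiss~\cite{KW} showed that the gauge potential
in chirally even twist-3 operators cannot be dropped in the instanton vacuum.
The Wilson line was recently included in a Dyson--Schwinger study of the pion
distribution $e(x)$~\cite{XKC}.

We adopt the definitions of Ref.~\cite{BBL}. For $z^2=0$, with straight Wilson
lines between all fields,
\begin{align}
\langle0|\bar q_f(z)i\gamma_5q_g(-z)|\Mm(P)\rangle
&=f_\Mm\mu_\Mm\int_0^1\!du\,e^{i\xi Pz}\phi^p(u),\label{defp}\\
\langle0|\bar q_f(z)\sigma_{\alpha\beta}\gamma_5q_g(-z)|\Mm(P)\rangle
&=-\frac i3f_\Mm\mu_\Mm(P_\alpha z_\beta-P_\beta z_\alpha)
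\int_0^1\!du\,e^{i\xi Pz}\phi^\sigma(u),\label{defs}
\end{align}
\begin{multline}
\langle0|\bar q_f(z)\sigma_{z\nu}\gamma_5\,g_sG_z{}^{\nu}(vz)\,q_g(-z)
|\Mm(P)\rangle\\
=2if_\Mm\mu_\Mm\,\eta_3\,(Pz)^2\int\!\mathcal D\alpha\,
e^{-iPz(\alpha_2-\alpha_1+v\alpha_3)}\,\Phi_3(\alpha).\label{def3}
\end{multline}
Here $\Mm=\pi,K$, $\mu_\Mm=m_\Mm^2/(m_f+m_g)$, $\bar u=1-u$ and
$\xi=u-\bar u$. An index $z$ means contraction with $z$, and
$\mathcal D\alpha=d^3\alpha\,\delta(1-\sum\alpha_i)$. The usual three-particle
coupling is $f_{3\Mm}=\eta_3f_\Mm\mu_\Mm$, with
$\int\mathcal D\alpha\,\Phi_3=1$ and
$\int\mathcal D\alpha\,\alpha_3\Phi_3=3/7+3\omega_3/28$. The second Gegenbauer
moments are $a^p_2=\frac52(3\langle\xi^2\rangle^p-1)$ and
$a^\sigma_2=\frac7{12}(5\langle\xi^2\rangle^\sigma-1)$.

Section II reduces these matrix elements to integrals over one instanton and
gives the DAs. Section III contains the moments, the bounds and the comparison
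with earlier work, and Section IV concludes. The algebra and the remaining
proofs are in the Appendix.
%-------------------------------------------------
\section{General Formalism}
%-------------------------------------------------
We work in Euclidean space with $D_\mu=\partial_\mu+\Aa_\mu$. Let
$e_\mu=(i\vec\tau,1)$, $\bar e_\mu=(-i\vec\tau,1)$, $\hat x=x_\mu e_\mu$ and
$\bar x=x_\mu\bar e_\mu$. In the regular gauge a spherically symmetric
instanton is
\begin{equation}
\Aa_\mu(x)=\frac{h(s)}{s}\,(\hat x\bar e_\mu-x_\mu),\qquad s=x^2 .
\label{field}
\end{equation}
A dot will denote $d/dt$ with $t=\ln s$. By a \emph{profile} we mean a smooth
real function $h$ such that $h=O(s)$ for $s\to0$ and $1-h=O(1/s)$ for
$s\to\infty$, with the same estimates for the $t$ derivatives. The field then
has unit topological charge. Its action, in units of $S_0=8\pi^2/g_s^2$,
is~\cite{DP84,DEMM}
\begin{equation}
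\frac S{S_0}=3\int\!dt\,\big[\dot h^2+h^2(1-h)^2\big]=1+3\int\!dt\,\Delta^2,
\qquad \Delta\equiv\dot h-h(1-h).\label{action}
\end{equation}
The self-dual instanton, $h=s/(s+\rho^2)$, has $\Delta=0$. We also define
\begin{equation}
\Omega(s)=\frac1s\exp\Big[-\int_s^\infty\frac{ds'}{s'}\big(1-h(s')\big)\Big],
\qquad\Nn=\int_0^\infty\!ds\,s\,\Omega^3 ,\label{Omega}
\end{equation}
so that $\dot\Omega=-h\Omega$. The density of the quark zero mode is
proportional to $\Omega^3$ (Appendix A).

The vacuum is the usual quenched sum of such fields and their mirror images in
the singular gauge, with independent positions and color orientations. We take
$N_c\to\infty$ and expand in $\varepsilon$, where
$\varepsilon^2=(N/V)\rho^4/N_c$, $N/V$ is the density and $\rho$ is the size.
The profile is held fixed, while $m_f\rho$ and $m_\Mm\rho$ are at most of
order $\varepsilon$. The light-ray operators are understood through their
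Taylor series in $z$, so that $z$ may be a complex null vector. The
normalization point is of order $1/\rho$.

We use the following results of the planar
expansion~\cite{Pobylitsa,Musakhanov,KLZ}. Only diagrams in which the
connections to different instantons do not cross survive, and each instanton
brings a factor $\varepsilon^2$. Repeated scattering of one quark line on an
instanton $I$ sums to $S_{I,f}-S_f$, where $S_f$ is the averaged propagator
and
\begin{equation}
S_{I,f}=\big(S_f^{-1}+\sla{\Aa}_I\big)^{-1}
=\frac{\psi_I\psi_I^\dagger}{m_f^*}+O(\varepsilon^0),\qquad
m^*_f=\frac12\Big(m_f+\sqrt{m_f^2+d^2}\Big).\label{pole}
\end{equation}
Here $\psi_I$ is the normalized zero mode and $d=O(\varepsilon/\rho)$. The
pole term follows from the existence of the zero mode and does not require
self-duality. The current-mass factor in the dynamical quark mass of
Ref.~\cite{NK} equals $d/2m_f^*$.

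Consider now the correlator of a meson source with one of the operators in
Eqs.~(\ref{defp})--(\ref{def3}). Its boundary consists of two quark lines and
the Wilson line. We expand the latter in the fields $\Aa_I$ as well. It has no
zero-mode pole. Hence, apart from the self-energies already summed in $m^*_f$,
an instanton attached to $j$ of the two quark lines is of order
$\varepsilon^{2-j}$, however often it is attached to the Wilson line. At
leading order only $j=2$ remains, and these instantons are the rungs of the
ladder which produces the meson pole.

The rung next to the operator can be attached to the Wilson line at no cost.
No other rung can, because it would have to cross that one. The same holds for
the field strength in Eq.~(\ref{def3}), so commutators of the fields of two
different instantons are subleading. The operator therefore sees the full
gauge field and the zero mode of a single instanton. The rest of the ladder is
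sandwiched between $\psi_I^\dagger$ and $\psi_I$. By translational and
spherical symmetry it gives a plane wave in the instanton position, with a
coefficient independent of the operator. Antiinstantons contribute equally by
parity. For each of our operators, written as $\bar q_fi\gamma_5\mathcal Oq_g$
with the Wilson lines included in $\mathcal O$, we obtain
\begin{equation}
\langle0|\bar q_fi\gamma_5\mathcal Oq_g|\Mm(P)\rangle
=C_\Mm\int\!d^4x\,e^{iPx}\,(\psi^\dagger\mathcal O\psi)_x ,\label{LO}
\end{equation}
where $x$ is the position of the operator relative to the instanton.

The constant $C_\Mm$ contains the factor $1/m_f^*m_g^*$ and is fixed by the
local limit of Eq.~(\ref{defp}). At this order $P^2\rho^2$ is set to zero. For
every moment the angular-averaged integrand falls at least as $|x|^{-6}$. The
region $|x|\gtrsim\rho/\varepsilon$, where the dynamical quark mass cannot be
expanded, is thus of relative order $\varepsilon^2$ up to logarithms.
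Equation~(\ref{LO}) is the leading term of the expansion, and we evaluate it
without further approximation.

Let $\psi^\dagger$, $\psi$ and the field strength
$\Ff_{\mu\nu}=[D_\mu,D_\nu]$ be at the points $x_1$, $x_2$ and $x_3$ of the
line $x+\tau z$, and write $\Omega_j=\Omega(x_j^2)$. Let
$\Lambda=\sla z\sla k/(2z\cdot k)$, with any $k$ such that $z\cdot k\ne0$. With
the normalization $\psi^\dagger\psi=\Omega^3$, we show in Appendices A and B
that
\begin{align}
&\psi^\dagger[x_1,x_2]\Lambda\psi=\tfrac12\Omega_1^2\Omega_2,\qquad
\psi^\dagger[x_1,x_2](1-\Lambda)\psi=\tfrac12\Omega_1\Omega_2^2,
\label{two}\\
&\psi^\dagger[x_1,x_3]\,\sla z\gamma_\nu\Ff_{z\nu}\,[x_3,x_2]\psi
=4(x\cdot z)^2\,\Omega_1^2\,\Omega_2^2\,(1/\Omega)''(x_3^2),\label{three}
\end{align}
where primes denote $d/ds$.

Suppose that $\Omega$, $\Omega^2$ and $(1/\Omega)''$ are the Laplace
transforms $\int_0^\infty d\lambda\,e^{-\lambda s}w_j(\lambda)$ of functions
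$w_1$, $w_2$ and $w_3$, a representation familiar from nonlocal
condensates~\cite{MR}. The integral in Eq.~(\ref{LO}) is then Gaussian, and the
three DAs are
\begin{align}
&\phi^p(u)=\frac{\varphi(u)+\varphi(\bar u)}2,\qquad
\phi^\sigma(u)=3\int_0^u\!dv\,[\varphi(v)-\varphi(\bar v)],\label{DA2}\\
&\varphi(u)=\frac1\Nn\int_0^\infty\frac{d\lambda}\lambda\,
w_1(\lambda u)\,w_2(\lambda\bar u),\label{varphi}\\
&\eta_3\Phi_3(\alpha)=-\frac1{2\Nn}\int_0^\infty\frac{d\lambda}{\lambda^2}\,
w_2(\lambda\alpha_1)\,w_2(\lambda\alpha_2)\,w_3(\lambda\alpha_3).\label{DA3}
\end{align}
All moments are also given by Eqs.~(\ref{mom2}) and (\ref{mom3}), which hold
for every profile, with or without a Laplace representation. The results are
unchanged by a dilatation of the instanton, so the size distribution drops
out, as does the density.
%-------------------------------------------------
\section{Analytic results}
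%-------------------------------------------------
We begin with the lowest moments. Define the zero-mode average
$\av X=\int dt\,p\,X$ with $p=s^2\Omega^3/\Nn$, and put $h_k=\av{h^k}$. Since
$\dot p=(2-3h)p$, integration of $d(h^kp)/dt$ gives
\begin{equation}
h_1=\tfrac23,\qquad\av\Delta=4h_2-2,\qquad2\av{h\Delta}=5h_3-4h_2 .
\label{ibp}
\end{equation}
The two-particle DAs are both normalized to one, and (Appendix A)
\begin{equation}
\langle\xi^2\rangle^p=1-\tfrac43h_2,\quad
\langle\xi^2\rangle^\sigma=\tfrac13(1-h_3),\quad
a_2^p=5(1-2h_2),\quad a_2^\sigma=\tfrac7{36}(2-5h_3).\label{a2}
\end{equation}
The three-particle DA gives (Appendix B)
\begin{equation}
\eta_3=-\frac{\av\Delta}{12}=\frac{1-2h_2}6,\qquad
\eta_3\omega_3=\frac{\av{(7h-4)\Delta}}9=\frac{35h_3-60h_2+16}{18}.
\label{eta}
\end{equation}
Equations~(\ref{a2}) and (\ref{eta}) come from different operators. They
satisfy $a_2^p=30\eta_3$ and $a_2^\sigma=5\eta_3-\frac12\eta_3\omega_3$ for
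every profile. These are the relations required by the QCD equations of
motion in the chiral limit~\cite{BF,BBL}, which checks both calculations.

For the self-dual instanton $\Omega=1/(s+\rho^2)$. Thus
$w_1=e^{-\lambda\rho^2}$, $w_2=\lambda e^{-\lambda\rho^2}$ and $w_3=0$, and
\begin{equation}
\phi^p(u)=1,\qquad\phi^\sigma(u)=6u\bar u,\qquad\eta_3\Phi_3=0 .\label{SD}
\end{equation}
The Wilson line is essential here. Without it, the singular-gauge zero mode
gives $\langle\xi^2\rangle^p=5/12$, or $a_2^p=5/8$ (Appendix A). This is also
the dilute limit of the $\chi$QM quark loop with the exact zero-mode form
factor. The Wilson line cancels that value of $a_2^p$ completely. It could be
removed by passing to the light-cone gauge, but the zero mode would then have
to be transformed as well.

Screening can be described by writing $h=s/(s+\zeta)$ with a running squared
size $\zeta(s)>0$. Then $\Delta=-h(1-h)\dot\zeta/\zeta$, and Eq.~(\ref{eta})
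shows that
\begin{equation}
\eta_3<0\quad\text{and}\quad a_2^p<0
\qquad\text{if $\zeta$ is nonincreasing and not constant.}\label{sign}
\end{equation}
This sign is opposite to that of the QCDSR estimates~\cite{BF,Ball,BBL}.

An explicit screened family is $\Omega=1/(s+1)+c/(s+1)^2$ with $0\leq c\leq1$,
in units $\rho=1$. It has $1-h=[(1-c)s+1+c]/[(s+1)(s+1+c)]$, so that $c=1$
removes the $1/s$ tail altogether. The weights are
$w_1=(1+c\lambda)e^{-\lambda}$,
$w_2=\lambda(1+c\lambda+c^2\lambda^2/6)e^{-\lambda}$ and
$w_3=c^2\lambda^2e^{-(1+c)\lambda}$. With $2\Nn=1+c+c^2/2+c^3/10$ and
$b=c/(1+c\alpha_3)$, Eqs.~(\ref{DA2})--(\ref{DA3}) become
\begin{align}
\phi^p&=\frac1{2\Nn}\Big[1+c+\frac{c^2}3+(c^2+c^3)u\bar u
-2c^3u^2\bar u^2\Big],\nonumber\\
\phi^\sigma&=\frac{6u\bar u}{2\Nn}\Big[1+c+\frac{c^2}3
+\Big(\frac{5c^2}6+\frac{c^3}2\Big)u\bar u\Big],\nonumber\\
\eta_3\Phi_3&=-\frac{c^2\alpha_1\alpha_2\alpha_3^2}{\Nn(1+c\alpha_3)^3}
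\Big[1+3b(\alpha_1+\alpha_2)+2b^2(\alpha_1^2+6\alpha_1\alpha_2+\alpha_2^2)
\nonumber\\
&\hspace{3.4cm}+10b^3\alpha_1\alpha_2(\alpha_1+\alpha_2)
+10b^4\alpha_1^2\alpha_2^2\Big].\label{family}
\end{align}
Even at $c=1$ the effect is small: $\eta_3=-5/1638\simeq-0.003$ and
$\omega_3=-6/5$.

We now ask what any profile can give. Since $h$ is not constant and $h_1=2/3$,
we have $h_2>4/9$. Therefore
\begin{equation}
\eta_3<\frac1{54},\qquad a_2^p<\frac59,\qquad
\langle\xi^2\rangle^p<\frac{11}{27}\label{bound}
\end{equation}
for every profile. The value $5/8$ obtained without the Wilson line violates
this bound.

Suppose next that the field stays between the two vacua, $0\leq h\leq1$. The
Cauchy--Schwarz inequality with the weights $h$ and $1-h$ gives
\begin{equation}
h_1h_3>h_2^2,\qquad(1-h_1)(h_2-h_3)>(h_1-h_2)^2 .\label{hankel}
\end{equation}
Both inequalities are strict, because $h$ is continuous and takes all values
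in $(0,1)$. With Eq.~(\ref{a2}) they read
\begin{equation}
-\frac1{12}+a_2^p+\frac3{20}(a_2^p)^2\;<\;\frac{36}7\,a_2^\sigma\;<\;
\frac18+\frac34a_2^p-\frac3{40}(a_2^p)^2 .\label{lens}
\end{equation}
This is a narrow region extending over $-5/3<a_2^p<5/9$. In Appendix C we
construct a profile with $0\le h\le1$ for each of its points. Hence
Eq.~(\ref{lens}) is exactly the attainable set for such profiles, and the
constants in Eq.~(\ref{bound}) cannot be lowered.

A large $|a_2^p|$ costs action. Put $y=\sqrt p$. Then $\int dt\,y^2=1$ and
$\int dt\,\dot y^2=\av{(1-\frac32h)^2}=(1-54\eta_3)/8$. The inequality of
Sz.-Nagy~\cite{Nagy}, $\int y^4\leq3^{-1/2}\|\dot y\|_2\|y\|_2^3$ on the real
line, gives $\int dt\,p^2\leq\sqrt{(1-54\eta_3)/24}$. Moreover,
$144\eta_3^2=(\int dt\,p\Delta)^2\leq\int dt\,p^2\int dt\,\Delta^2$. With
Eq.~(\ref{action}) and $a_2^p=30\eta_3$ we obtain, for every profile,
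\begin{equation}
\frac S{S_0}\;\geq\;1+\frac{24\sqrt6}{25}\,
\frac{(a_2^p)^2}{\sqrt{1-9a_2^p/5}} .\label{cost}
\end{equation}
For example, if $S$ exceeds $S_0$ by at most $10\%$, then $-0.23<a_2^p<0.19$.

\begin{table}[t]
\begin{tabular}{l|cc|c|c}\hline
 & $a^p_{2,\pi}$ & $a^\sigma_{2,\pi}$ & Allowed $a^\sigma_2$
 & $S/S_0\geq$\\ \hline
Present, self-dual & $0$ & $0$ & $(-0.016,\,0.024)$ & $1$\\
Present, $c=1$ & $-0.092$ & $-0.017$ & $(-0.034,\,0.011)$ & $1.01$\\ \hline
$\chi$QM~\cite{NK}, $n=1$ & $0.443$ & $0.017$ & $(0.076,\,0.086)$ & $2.02$\\
$\chi$QM~\cite{NK}, $n=2$ & $-0.185$ & $-0.098$ & $(-0.051,\,-0.003)$ & $1.06$\\
$\chi$QM~\cite{NK}, $n=3$ & $-0.431$ & $-0.148$ & $(-0.095,\,-0.041)$ & $1.32$\\
QCDSR~\cite{BBL} & $0.437$ & $0.098$ & $(0.074,\,0.085)$ & $1.97$\\ \hline
\end{tabular}
\caption{Second Gegenbauer moments of the pion DAs. The last two columns are
Eqs.~(\ref{lens}) and (\ref{cost}) evaluated at the listed $a_2^p$. The QCDSR
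entries are the central values tabulated in Ref.~\cite{NK}.}
\label{tab}
\end{table}

Table~\ref{tab} compares these constraints with earlier results. None of the
three $\chi$QM pairs lies in the region~(\ref{lens}). The QCDSR central value
lies close to it, but would need about twice the instanton action. If that
value is correct, it cannot be a leading-order effect of mildly deformed
instantons. The small value $a^p_{2,\pi}=0.017$ of Ref.~\cite{KZ} is close to
Eq.~(\ref{SD}), which is obtained here without modifying the running mass.

The end-point behavior, which depended on $n$ in Ref.~\cite{NK}, is also
determined. If $w_1$ is bounded, continuous and integrable, we show in
Appendix C that
\begin{equation}
\phi^p(0)=\phi^p(1)=\frac1{2\Nn}\int_0^\infty\!ds\,\Omega^2>0,\qquad
\phi^p(0)\geq\frac23\quad\text{if }0\leq h\leq1 .\label{end}
\end{equation}
The nonzero value comes from $s\Omega\to1$, that is, from the unit topological
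charge, so screening does not remove it. Here the limit $\varepsilon\to0$ is
taken first. Equation~(\ref{end}) does not exclude a boundary layer in $u$
whose width vanishes with $\varepsilon$.

Finally, we turn to flavor SU(3) symmetry breaking. The ratio $m_s/d$ is not
small numerically, but it enters Eq.~(\ref{LO}) only through $C_\Mm$ and
cancels in the DAs. The kaon and pion DAs therefore coincide at leading order,
which explains the near equality observed in Ref.~\cite{NK}. For the self-dual
profile, a nonzero $P^2$ in Eq.~(\ref{LO}) also changes only an overall factor.

Beyond leading order one has the exact relations~\cite{BBL}
\begin{equation}
\langle\xi\rangle^p_K=\rho_-,\qquad
\langle\xi^2\rangle^p_K=\frac{1-\rho_+}3+4\eta_3
+\rho_-\langle\xi\rangle^{\text{tw-2}}_K,\label{mass}
\end{equation}
where $\rho_\pm=(m_s\pm m_u)/\mu_K$ and $u$ is the strange-quark fraction. The
terms in $\rho_\pm$ are subleading in our expansion, since $1/\mu_K$ is the
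ratio of the axial to the pseudoscalar coupling and a zero mode has no axial
current. For the masses used in Ref.~\cite{NK}, $\rho_\pm\simeq0.1$, so they
should be added in applications. We have not calculated the corrections to
$\eta_3$ at that order.
%-------------------------------------------------
\section{Summary and Conclusion}
%-------------------------------------------------
We obtained the complete set of twist-3 pion and kaon DAs from the instanton
vacuum at leading order in $1/N_c$ and in the packing fraction. The results,
Eqs.~(\ref{DA2})--(\ref{DA3}), are gauge invariant and depend only on the
shape of the instanton.

The three-particle coupling is proportional to the zero-mode average of the
departure from self-duality. It vanishes for the standard instanton, is
negative for a monotonically screened one, and is always below $1/54$. We
determined the attainable second moments, a lower bound on the action needed
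to reach them, and the end-point value of $\phi^p$. Neither a large positive
$a_2^p$ nor a vanishing end-point value follows from the standard instanton
vacuum at this order once the Wilson line is kept.

These statements concern the leading order of the model and are not bounds in
full QCD. For the usual parameters the dynamical quark mass is about
$0.6/\rho$, so higher orders may be numerically relevant, and so may radiative
corrections. If the screening is itself produced by the instanton medium, it is
accompanied by other medium corrections that Eq.~(\ref{sign}) does not include.
%-------------------------------------------------
\section*{Appendix}
\subsection{Two-particle twist-3 DAs}
%-------------------------------------------------
We write a Weyl spinor as a $2\times2$ matrix $\Psi$ with a color row index and
a spin column index. The scalar product is
$\frac12\mathrm{tr}\,\Psi^\dagger\Psi'$. The matrix $\gamma_\mu$ acts by right
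multiplication, with $e_\mu$ on the chirality of the zero mode and with
$\bar e_\mu$ on the opposite one. Put $a=h/s=-\Omega'/\Omega$. Since
$\Aa_\mu e_\mu=3a\hat x$, the matrix $\Psi=\Omega^{3/2}\,\mathbf 1$ solves
$(D_\mu\Psi)e_\mu=0$. This is the zero mode.

Along the null line $x+\tau z$, both $\kappa=x\cdot z$ and
$\Pi=\hat x\bar z/2\kappa$ are constant, and $ds/d\tau=2\kappa$. The case
$\kappa=0$ follows by continuity. From
$\bar z\hat k\bar z=2(z\cdot k)\bar z$ we have
\begin{equation}
\Pi^2=\Pi,\qquad\mathrm{tr}\,\Pi=1,\qquad
\Pi\,\hat k\bar z=2(z\cdot k)\,\Pi .\label{Pi}
\end{equation}
As $z\cdot\Aa=a\kappa(2\Pi-1)$, the transport equation
$(d/d\tau_1+z\cdot\Aa)[x_1,x_2]=0$ is solved by
\begin{equation}
[x_1,x_2]=(\Omega_1/\Omega_2)^{1/2}\,\Pi+(\Omega_2/\Omega_1)^{1/2}(1-\Pi).
\label{link}
\end{equation}
Hence $\Psi^\dagger[x_1,x_2]\Psi=\Omega_1^2\Omega_2\Pi+\Omega_1\Omega_2^2(1-\Pi)$.
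The operator $\Lambda$ multiplies this on the right by
$\hat k\bar z/(2z\cdot k)$, a matrix of unit trace. Taking the trace with
Eq.~(\ref{Pi}) gives Eq.~(\ref{two}).

Next, contract Eq.~(\ref{defs}) with $z^\alpha k^\beta$, use
$\sigma_{zk}=i(z\cdot k)(2\Lambda-1)$, and integrate by parts in $u$. Together
with Eq.~(\ref{defp}) this yields
\begin{equation}
\langle0|\bar q_f(z)i\gamma_5\Lambda q_g(-z)|\Mm\rangle
=\frac{f_\Mm\mu_\Mm}2\int_0^1\!du\,e^{i\xi Pz}\varphi(u),\qquad
\varphi\equiv\phi^p+\frac16\frac{d\phi^\sigma}{du}.
\end{equation}
For $1-\Lambda$ the derivative term changes sign. The two expressions in
Eq.~(\ref{two}) differ by $x_1\leftrightarrow x_2$, so
$\phi^p-\frac16d\phi^\sigma/du=\varphi(\bar u)$. This proves Eq.~(\ref{DA2}).

For $x_j=x+\tau_jz$ and $\lambda=\sum\lambda_j$, the Gaussian integral is
\begin{equation}
\int\!d^4x\,e^{iPx}(2\kappa)^ne^{-\sum\lambda_jx_j^2}
=\frac{\pi^2}{\lambda^2}\Big(\frac{iPz}\lambda\Big)^n
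e^{-P^2/4\lambda}\,e^{-iPz\sum\lambda_j\tau_j/\lambda}.\label{gauss}
\end{equation}
The field at $x_j$ thus carries the momentum fraction $\lambda_j/\lambda$. At
$P^2=0$ the local limit gives $f_\Mm\mu_\Mm=\pi^2\Nn C_\Mm$, and the case $n=0$
gives Eq.~(\ref{varphi}). For the self-dual profile,
$w_1(\lambda u)w_2(\lambda\bar u)$ is $\bar u$ times a function of $\lambda$,
so $e^{-P^2/4\lambda}$ cannot change the shape.

For a general profile we expand instead in $x_j^2-x^2=2\kappa\tau_j$ and do
the angular integral first. For $P^2=z^2=0$ only the term $(Px)^n$ of the
plane wave contributes, and
\begin{equation}
\int\!d^4x\,e^{iPx}(2\kappa)^nF(s)
=\pi^2(iPz)^n\int_0^\infty\!ds\,\frac{s^{n+1}}{(n+1)!}\,F(s).\label{ang}
\end{equation}
The moments of $\varphi$ are therefore
\begin{equation}
\langle u^k\bar u^l\rangle_\varphi=\frac1\Nn\int_0^\infty\!ds\,
\frac{s^{k+l+1}}{(k+l+1)!}\,
\big[(-\partial_s)^k\Omega\big]\big[(-\partial_s)^l\Omega^2\big].\label{mom2}
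\end{equation}
Using $-s(\Omega^r)'=rh\,\Omega^r$ and
$s^2(\Omega^r)''=(r^2h^2+rh-r\dot h)\,\Omega^r$, we find
\begin{equation}
\langle\bar u-u\rangle_\varphi=\frac{h_1}2=\frac13,\qquad
\langle u\bar u\rangle_\varphi=\frac{h_2}3,\qquad
\langle u\bar u(\bar u-u)\rangle_\varphi=\frac{h_3}{12}.
\end{equation}
For even $m$, Eq.~(\ref{DA2}) gives
$\langle\xi^m\rangle^p=\langle\xi^m\rangle_\varphi$ and
$\langle\xi^m\rangle^\sigma=-3\langle\xi^{m+1}\rangle_\varphi/(m+1)$, while the
odd moments vanish. With $\xi^2=1-4u\bar u$, the normalization of
$\phi^\sigma$ and Eq.~(\ref{a2}) follow.

In the singular gauge $\Psi=\Omega^{3/2}\bar x/|x|$. Since
$x_1\cdot x_2=(s_1+s_2)/2$ at null separation, the scalar bilinear without the
Wilson line is
$\frac12(\Omega_1\Omega_2)^{3/2}\big(\sqrt{s_1/s_2}+\sqrt{s_2/s_1}\big)$.
Equation~(\ref{ang}) then gives
$\langle u\bar u\rangle=\av{(3h-1)(3h+1)}/24$. For the self-dual profile
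$h_2=1/2$, and this is the value $\langle\xi^2\rangle^p=5/12$ quoted in
Section III.
%-------------------------------------------------
\subsection{Three-particle twist-3 DA}
%-------------------------------------------------
Let $K=\kappa(2\Pi-1)$, so that $\Aa_z=aK$. The identities
$e_\mu\bar ze_\mu=-2\hat z$ and $\bar e_\mu Ke_\mu=2\,\mathrm{tr}K=0$ give
\begin{align}
(\partial_z\Aa_\mu)e_\mu&=6\kappa a'\hat x+3a\hat z,\nonumber\\
(\partial_\mu\Aa_z)e_\mu&=2a'K\hat x-3a\hat z,\\
[\Aa_z,\Aa_\mu]e_\mu&=4a^2K\hat x .\nonumber
\end{align}
Multiplying by $\bar z$ on the right and using $K\Pi=\kappa\Pi$, we obtain
\begin{equation}
\Ff_{z\mu}e_\mu\bar z=8\kappa^2(a'+a^2)\,\Pi,\qquad
a'+a^2=\Omega\,(1/\Omega)''=\Delta/s^2 .\label{F}
\end{equation}
The left-hand side of Eq.~(\ref{three}) is
$\frac12(\Omega_1\Omega_2)^{3/2}\,\mathrm{tr}\{[x_1,x_3]\Ff_{z\mu}[x_3,x_2]
e_\mu\bar z\}$. By Eq.~(\ref{Pi}),
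$\Ff_{z\mu}\Pi e_\mu\bar z=2\Ff_{zz}\Pi=0$, so $[x_3,x_2]$ may be replaced by
the number $(\Omega_2/\Omega_3)^{1/2}$. The projector in Eq.~(\ref{F}) then
turns $[x_1,x_3]$ into $(\Omega_1/\Omega_3)^{1/2}$. This proves
Eq.~(\ref{three}).

With $\Ff=-ig_sG$, the operator in Eq.~(\ref{def3}) equals
$i\,\bar q_fi\gamma_5\sla z\gamma^\nu\Ff_{z\nu}q_g$. The combination
$\sla z\gamma^\nu\Ff_{z\nu}$ has the same form in both signatures.
Equation~(\ref{gauss}) with $n=2$ now gives Eq.~(\ref{DA3}). For a general
profile, Eq.~(\ref{ang}) gives, with $n=k+l+m+3$,
\begin{equation}
\eta_3\!\int\!\mathcal D\alpha\,\alpha_1^k\alpha_2^l\alpha_3^m\,\Phi_3
=-\frac1{2\Nn}\int_0^\infty\!ds\,\frac{s^n}{n!}
\big[(-\partial_s)^k\Omega^2\big]\big[(-\partial_s)^l\Omega^2\big]
\Big[(-\partial_s)^{m+2}\frac1\Omega\Big].\label{mom3}
\end{equation}
For $k=l=m=0$ this is $-\av\Delta/12$. For $k=l=0$ and $m=1$, one integration
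by parts gives $-\av{(1-h)\Delta}/12$. These two values and Eq.~(\ref{ibp})
yield Eq.~(\ref{eta}).
%-------------------------------------------------
\subsection{Sharpness of the bounds and end-point values}
%-------------------------------------------------
For $0<h_1<1$, the strict inequalities~(\ref{hankel}) describe the interior of
the set of first three moments of probability measures on $[0,1]$~\cite{KS}.
Consider probability densities $\varrho(h)=h\,r(h)$, where $r$ is smooth,
positive, and constant near each end of $[0,1]$. They form a convex set which
is weakly dense among all probability measures. Their moment vectors thus form
a dense convex subset of the moment set, and such a subset contains the
interior.

Given a point of the region~(\ref{lens}), choose such a $\varrho$ with the
corresponding moments $(2/3,h_2,h_3)$, and define
\begin{equation}
\tilde p(h)=\int_0^h\!dh'\,(2-3h')\,\varrho(h'),\qquad
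\dot h=\tilde p(h)/\varrho(h).
\end{equation}
The integrand changes sign once and its total integral is zero, so
$\tilde p>0$ on $(0,1)$. Near both ends $\tilde p=r\,h^2(1-h)$, and hence
$\dot h=h(1-h)$ there. The solution $h(t)$ is therefore a profile increasing
from $0$ to $1$. It satisfies $d\tilde p/dt=(2-3h)\tilde p$ and
$\tilde p\,dt=\varrho\,dh$. Thus $\tilde p$ is its normalized zero-mode weight
$p$, and its moments are the prescribed ones.

To prove Eq.~(\ref{end}), note that $w_1(0)=\lim_{s\to\infty}s\Omega=1$ and
that $w_2$ is the convolution of $w_1$ with itself. Hence $w_2$ is integrable
and $|w_2(\lambda)|\leq\lambda\|w_1\|_\infty^2$, so $w_2/\lambda$ is
integrable. After the rescaling $\lambda\bar u\to\lambda$ in
Eq.~(\ref{varphi}), dominated convergence gives
\begin{equation}
\varphi(0)=\frac1\Nn\int_0^\infty\frac{d\lambda}\lambda\,w_2(\lambda)
=\frac1\Nn\int_0^\infty\!ds\,\Omega^2 .
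\end{equation}
At the other end,
$|\varphi(u)|\leq(\bar u/u)\|w_1\|_\infty^2\|w_1\|_1/\Nn$, so $\varphi(1)=0$.
This proves the first part of Eq.~(\ref{end}). If $0\leq h\leq1$, then
$s\Omega\leq1$ by Eq.~(\ref{Omega}). Integrating
$(s\Omega^2)'=(1-2h)\Omega^2$, we conclude that
\begin{equation}
\frac12\int_0^\infty\!ds\,\Omega^2=\int_0^\infty\!ds\,h\,\Omega^2
\geq\int_0^\infty\!ds\,s\,h\,\Omega^3=\Nn h_1=\frac23\,\Nn .
\end{equation}
%-------------------------------------------------
\end{document}
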